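\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Exact holomorphic symplectic foliations]{Chern classes of exact holomorphic symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bott's vanishing theorem is sharp for transversely holomorphic symplectic foliations whose transverse form has a holomorphic primitive: in complex codimension $2n$, the even Chern classes satisfy no relation up to degree $4n$. We also determine all relations in the non-exact and contact cases. As applications, we obtain exact holomorphic symplectic structures on punctured hyperk\"ahler manifolds of Kummer and $K3^{[n]}$ type, and on products $N\times\R^4$ with Chern numbers prescribed up to a common factor. In particular, no universal relation among even Chern classes obstructs the existence of such structures on open manifolds. The full h-principle for them is not proved here.
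\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic topological obstruction to integrability is Bott's theorem \cite{Bott,BottLN}: for a transversely holomorphic foliation of complex codimension $q$, the Chern ring of the normal bundle vanishes above degree $2q$. Products of projective spaces show that there are no other relations. In this paper, we answer the corresponding question for foliations with a transverse holomorphic symplectic or contact structure. The main case is that of an \emph{exact} symplectic form.

The question arises in the existence problem for holomorphic symplectic structures on open manifolds. Qian and Tang \cite{QT} have recently completed the work of Gromov, Landweber \cite{Land} and Adachi by proving that every almost complex structure on an open manifold is homotopic to an integrable one. For holomorphic contact and symplectic forms, the available h-principles, due to Forstneri\v{c} \cite{For} and to Giraldo and S\'anchez Arellano \cite{GS}, concern Stein manifolds, which have no cohomology above the middle degree. A general existence theorem would have to produce exact forms, since the second cohomology of the manifold may vanish. One must therefore know whether exactness imposes relations on the Chern classes above the middle degree.

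There are two reasons to suspect that it does. First, the familiar exact holomorphic symplectic manifolds of complex dimension $2n$ have no rational cohomology above degree $2n$. This holds for Stein manifolds, for cotangent bundles and, by semismallness \cite{Kal}, for projective symplectic resolutions of affine varieties. Compact hyperk\"ahler manifolds have many Chern classes, but a pull-back which kills the symplectic class kills all those above the middle degree (Remark \ref{rem:lefschetz}). Second, the characteristic forms of highest degree of a transversely symplectic foliation are divisible by the symplectic form. This was shown for real foliations by Kotschick and Morita \cite{KM} and by Bowden \cite{Bow}, in their study of the classes introduced by Gelfand, Kalinin and Fuks \cite{GKF}.

We prove that there are nevertheless no relations beyond Bott's, in any codimension. This remains true if the primitive is required to be holomorphic and constant along the leaves. We know of no earlier result of this kind in arbitrary codimension; for real area-preserving foliations of codimension two, the non-vanishing of the first Pontryagin class is contained in \cite{KM2}.

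Our examples come from symplectic resolutions $X$ of torus quotients $T/G$. Near the diagonal of $T\times T$, the difference map $(x,y)\mapsto y-x$ defines an exact foliation with the same normal bundle as the foliation of $T$ by points; this is an instance of Haefliger's graph construction \cite{Hae}. We correct the difference map so that the resulting 1-form descends to the quotient and extends smoothly across the exceptional sets in $X\times X$. The periods of the symplectic form disappear, while the Chern classes are unchanged. Independence then follows from the computation by Oberdieck, Song and Voisin \cite{OSV} of the top Chern character of generalized Kummer varieties. The non-exact and contact cases are easier, and we include them to complete the picture. The former is a direct consequence of \cite{OSV}. The latter uses weighted Hopf flows, as in the classical examples of Baum and Bott \cite{BB}.

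Our results settle the question of relations among Chern classes. They do not prove that every almost holomorphic symplectic structure on an open manifold is homotopic to an integrable one; see Remark \ref{rem:open}.\\

{\bf Outline of the paper:}
Section \ref{sec:def} contains the definitions and the statements. In Section \ref{sec:forms}, we prove two lemmas on 1-forms, which are used in Section \ref{sec:constr} to construct the foliations. The independence of the Chern classes is proved in Section \ref{sec:indep}, and the results on open manifolds in Section \ref{sec:open}.

\section{Definitions and statement of the results}\label{sec:def}

Cohomology has complex coefficients. A manifold is {\bf open} if it has no boundary and no compact component.

\subsection{Transverse structures}

A {\bf transversely holomorphic foliation} of codimension $q$ on a smooth manifold $P$ is given by local submersions to $\C^q$ which differ locally by biholomorphisms. Its normal bundle $\nu$ is a complex vector bundle of rank $q$. A form on $P$ is {\bf basic holomorphic} if it is locally the pull-back of a holomorphic form by one of these submersions. All our foliations are transversely holomorphic, and their codimension is the complex one.

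\begin{definition}
A foliation of codimension $2n$ is {\bf transversely symplectic} if it is equipped with a closed basic holomorphic 2-form $\Omega$ which is nondegenerate on $\nu$. It is {\bf exact} if $\Omega=d\Lambda$ for a basic holomorphic 1-form $\Lambda$.

A foliation of codimension $2n+1$ is {\bf transversely contact} if its local leaf spaces carry holomorphic contact distributions which are preserved by the transition maps.
\end{definition}

When the leaves are points, we recover holomorphic symplectic, exact holomorphic symplectic and holomorphic contact manifolds.

An {\bf almost holomorphic symplectic structure} on a manifold of real dimension $4n$ is a complex 2-form $\eta$ such that $\eta^{n+1}=0$ and $\eta^n\wedge\bar\eta^n$ is nowhere zero. Equivalently, it is an almost complex structure together with a nondegenerate form of type $(2,0)$.

\subsection{Bott's relations}\label{subsec:bott}

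Let $\mathcal I$ be the ideal of complex forms generated locally by the differentials of the $q$ transverse coordinates, so that $\mathcal I^{q+1}=0$. Patching the flat connections given by the local submersions, one obtains a connection on $\nu$ whose curvature lies in $\mathcal I$. Its $i$-th Chern form lies in $\mathcal I^i$ \cite{BottLN}.

For a transversely symplectic foliation we have $\nu\cong\nu^*$, so the odd Chern classes vanish. We give {\bf weight} $i$ to $c_{2i}$ and weight $1$ to a variable $s$ standing for $[\Omega]$. Since $\Omega\in\mathcal I^2$, every monomial of weight greater than $n$ in
\[
\C[s,c_2,c_4,\dots,c_{2n}]
\]
vanishes on every transversely symplectic foliation of codimension $2n$. A monomial of weight $j$ in the Chern classes alone has degree $4j$.

For a transversely contact foliation, let $\xi\subset\nu$ be the contact subbundle and $L=\nu/\xi$. Put $\ell=c_1(L)$. Since $\xi$ has an $L$-valued symplectic form, its Chern roots can be written as $\ell/2\pm x_1,\dots,\ell/2\pm x_n$. Hence the Chern classes of $\xi$ and $L$ are polynomials in $\ell,t_1,\dots,t_n$, where $t_k$ is the component of degree $4k$ of $\ch(\xi)\exp(-\ell/2)$. Conversely, $c_1(\nu)=(n+1)\ell$, so $\ell$ and the $t_k$ are polynomials in the Chern classes of $\nu$. Their monomials of degree greater than $4n+2$ therefore vanish.

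\subsection{The main results}

Throughout, $n\geq1$. Our first result says that exactness forces no relation other than $s=0$.

\begin{theorem}\label{thm:exact}
There is a connected manifold with an exact foliation of codimension $2n$ for which the monomials in $c_2(\nu),\dots,c_{2n}(\nu)$ of degree at most $4n$ are linearly independent.
\end{theorem}

The second result treats the other two geometries.

\begin{theorem}\label{thm:others}
\begin{enumerate}
\item[(i)] A polynomial in $s,c_2,\dots,c_{2n}$ vanishes on all transversely symplectic foliations of codimension $2n$ if and only if all its monomials have weight greater than $n$.
\item[(ii)] A polynomial in $\ell,t_1,\dots,t_n$ vanishes on all transversely contact foliations of codimension $2n+1$ if and only if all its monomials have degree greater than $4n+2$.
\end{enumerate}
\end{theorem}

The third result concerns complex manifolds. For a partition $J=(j_1,\dots,j_r)$, we write $c_{2J}=c_{2j_1}\cdots c_{2j_r}$.

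\begin{theorem}\label{thm:open}
\begin{enumerate}
\item[(i)] Let $(X,\sigma)$ be a compact hyperk\"ahler manifold which is a deformation of a generalized Kummer variety or of the Hilbert scheme of points of a $K3$ surface. On the complement of a point, $\sigma$ is homotopic, through almost holomorphic symplectic structures, to an exact holomorphic symplectic structure.
\item[(ii)] There is a simply connected exact holomorphic symplectic manifold of complex dimension $2n$ on which the monomials in the even Chern classes of degree less than $4n$ are linearly independent.
\item[(iii)] Let rational numbers $m_J$ be given, one for each partition $J$ of $n$. There are an integer $k>0$ and a closed, oriented, simply connected $4n$-manifold $N$ such that $N\times\R^4$ carries an exact holomorphic symplectic structure, $N\times\R^2$ carries a complex structure with a global holomorphic contact form, and in both cases
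\[
\langle c_{2J},[N]\rangle=k\,m_J\qquad\text{for all }J.
\]
\end{enumerate}
\end{theorem}

The range in (ii) is optimal. Indeed, by Stokes' theorem an exact holomorphic symplectic manifold is open, so it has no cohomology in degree $4n$.

\section{Two lemmas on 1-forms}\label{sec:forms}

We first express exact foliations by conditions on a single form. The equation below has the advantage that it can be checked on a dense subset.

\begin{lemma}\label{lem:criterion}
Let $\Lambda$ be a smooth complex 1-form on $P$, and put $\Omega=d\Lambda$. Suppose that
\[
\Lambda\wedge\Omega^n=0,\qquad \Omega^n\wedge\bar\Omega^n\ \text{ is nowhere zero}.
\]
Then the real kernel of $\Omega$ is tangent to an exact foliation of codimension $2n$, with transverse form $\Omega$ and primitive $\Lambda$.
\end{lemma}

\begin{proof}
Differentiating the first condition gives $\Omega^{n+1}=0$. Since $\Omega^n$ has no zeros, $\Omega$ has constant rank $2n$. Let $E\subset T^*P\otimes\C$ be the image of $v\mapsto i_v\Omega$. Then $\Omega^n$ spans $\wedge^{2n}E$, so the two hypotheses say that $\Lambda$ is a section of $E$ and that $E\cap\bar E=0$.

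The real kernel $D$ of $\Omega$ is the annihilator of $E\oplus\bar E$, and it has real codimension $4n$. It is involutive because $\Omega$ is closed. For $v\in D$ we have $i_v\Lambda=0$ and $i_vd\Lambda=0$, so $\Lambda$ descends to the local leaf spaces of $D$. On such a leaf space, the complex kernel of $\Omega$ is the $(0,1)$-bundle of an almost complex structure. It is involutive, again because $\Omega$ is closed, and the Newlander--Nirenberg theorem gives a complex structure. The transition maps preserve $\Omega$, so they are holomorphic. Finally, $\Lambda$ has type $(1,0)$ and $d\Lambda$ has type $(2,0)$, so $\Lambda$ is holomorphic.
\end{proof}

The next lemma is a special case of a well-known property of quotient singularities (see \cite{Ste}). We include the short argument.

\begin{lemma}\label{lem:extension}
Let $V$ be a complex vector space, $H\subset GL(V)$ a finite group, $B\subset V$ an invariant open set, and $B^\circ\subset B$ the set of points with trivial stabilizer. Let $\pi:O\to B/H$ be a proper holomorphic map from a complex manifold. Suppose that $O^\circ=\pi^{-1}(B^\circ/H)$ is dense and is mapped isomorphically onto $B^\circ/H$. Then the form induced on $O^\circ$ by an $H$-invariant holomorphic 1-form $\beta$ on $B$ extends holomorphically to $O$.
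\end{lemma}

\begin{proof}
Let $\widetilde O$ be the normalization of the closure of $B^\circ$ in $B\times_{B/H}O$. The projection $\widetilde O\to O$ is a finite branched covering, unramified over $O^\circ$. Outside an analytic subset of $O$ of codimension at least two, each point of $O\setminus O^\circ$ has coordinates $(z_1,z')$ in which $O\setminus O^\circ=\{z_1=0\}$ and a sheet of the covering is $(t,z')\mapsto(t^e,z')$.

The pull-back of $\beta$ to this sheet is holomorphic. For $t\neq0$ it comes from $O^\circ$, so it is invariant under multiplication of $t$ by $e$-th roots of unity. It therefore has the form
\[
t^{e-1}a(t^e,z')\,dt+\sum_{j>1}b_j(t^e,z')\,dz_j,
\]
which is the pull-back of the holomorphic form $e^{-1}a\,dz_1+\sum b_j\,dz_j$. Riemann's extension theorem takes care of the remaining set of codimension two.
\end{proof}

\section{From symplectic resolutions to exact foliations}\label{sec:constr}

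Let $T$ be a compact complex torus of dimension $2n$, with Lie algebra $V$ and a constant holomorphic symplectic form $\sigma_0$. Let $G$ be a finite group of biholomorphisms of $T$ preserving $\sigma_0$. These are affine maps, and $G$ acts on $V$ through their linear parts. We write $p:T\to Y=T/G$ for the projection, and $Y^\circ$ for the image of the set of points with trivial stabilizer.

\begin{definition}
A {\bf resolved torus quotient} is a compact holomorphic symplectic manifold $(X,\sigma)$ with a holomorphic map $\pi:X\to Y$ such that $X^\circ=\pi^{-1}(Y^\circ)$ is dense and $\pi:(X^\circ,\sigma)\to(Y^\circ,\sigma_0)$ is an isomorphism.
\end{definition}

\begin{example}\label{ex:kummer} (\emph{Kummer varieties and Hilbert schemes})

Let $A$ be an abelian surface. The generalized Kummer variety $K_n$ is the fiber over $0$ of the sum map $A^{[n+1]}\to A$. It is a simply connected holomorphic symplectic manifold of dimension $2n$, whose form is induced from that of $A^{n+1}$ \cite{Bea}. The Hilbert--Chow map makes it a resolved torus quotient, with
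\[
T=\{(a_0,\dots,a_n)\in A^{n+1}:\ \textstyle\sum a_i=0\},\qquad G=S_{n+1}.
\]
In the same way, the Hilbert scheme of $n$ points on the $K3$ surface $K_1$ resolves the quotient of $A^n$ by $\{\pm1\}^n\rtimes S_n$. Products of resolved torus quotients are again resolved torus quotients.
\end{example}

The rest of this section is devoted to the following statement.

\begin{proposition}\label{prop:main}
Let $(X,\sigma)$ be a resolved torus quotient of dimension $2n$. A neighborhood $P$ of the diagonal in $X\times X$ carries an exact foliation of codimension $2n$, whose transverse form restricts to $\sigma$ on each slice $P\cap(\{\zeta\}\times X)$. In particular, the pull-back of $(\nu,\Omega)$ by the diagonal map is isomorphic to $(TX,\sigma)$ as a complex symplectic vector bundle.
\end{proposition}

Fix a $G$-invariant flat metric on $T$, and let $B_r\subset V$ be the ball of radius $r$. For $x\in T$, we denote by $G_x$ the stabilizer and by $V^{G_x}$ its fixed subspace.

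\subsection{An equivariant map $T\to V$}

Choose points $x_1,\dots,x_m\in T$ and radii $r_i>0$ with two properties. For each $i$, the balls of radius $r_i$ about the distinct points of the orbit $Gx_i$ are embedded and disjoint; and the sets $U_i=p(x_i+B_{r_i})$ cover $Y$. The formula
\[
v_i(gx_i+v)=v\qquad(g\in G,\ v\in B_{r_i})
\]
defines a $G$-equivariant map $v_i:p^{-1}(U_i)\to V$.

Locally, $Y$ embeds holomorphically in an affine space. Restricting smooth functions from such embeddings, we obtain a partition of unity $\{\rho_i\}$ on $Y$ such that $\supp\rho_i\subset U_i$ and both $\rho_i\circ p$ and $\rho_i\circ\pi$ are smooth. We define a smooth equivariant map
\[
f:T\to V,\qquad f(x)=\sum_i\rho_i(p(x))\,v_i(x).
\]

\begin{lemma}\label{lem:f}
For each $x\in T$ there are vectors $w_1,\dots,w_m\in V^{G_x}$ such that, for all small $v\in V$,
\begin{equation}\label{eq:f}
f(x+v)=v+\sum_i\rho_i(p(x+v))\,w_i.
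\end{equation}
\end{lemma}

\begin{proof}
If $p(x)\notin\supp\rho_i$, then $\rho_i(p(x+v))=0$ for small $v$, and we put $w_i=0$. Otherwise, put $w_i=v_i(x)$. This vector is fixed by $G_x$ because $v_i$ is equivariant, and $v_i(x+v)=w_i+v$ for small $v$. The formula follows from $\sum\rho_i=1$.
\end{proof}

\subsection{The corrected difference map}

Let $\delta$ be the injectivity radius of $T$. For points $x,y\in T$ at distance less than $\delta$, the difference $y-x\in B_\delta$ is well defined, and we put
\[
F(x,y)=f(x)+(y-x)\in V.
\]
The map $F$ is a submersion, equivariant for the diagonal action of $G$. Consider on $V$ the $G$-invariant holomorphic 1-form
\[
\lambda_0=\tfrac12\,\sigma_0(v,dv),\qquad d\lambda_0=\sigma_0.
\]
We will show that $F^*\lambda_0$ induces a smooth form near the diagonal of $X\times X$.

For each $x\in T$, choose $\epsilon_x>0$, constant along orbits, so small that
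\begin{enumerate}
\item[(a)] $6\epsilon_x<\delta$;
\item[(b)] the ball $x+B_{3\epsilon_x}$ meets its image under $g\in G$ only if $g\in G_x$;
\item[(c)] formula \eqref{eq:f} holds for $v\in B_{3\epsilon_x}$.
\end{enumerate}
For $u,v\in B_{3\epsilon_x}$, we then have
\begin{equation}\label{eq:F}
F(x+v,x+u)=u+\sum_i\rho_i(p(x+v))\,w_i.
\end{equation}
The right-hand side is $G_x$-invariant in $v$. It is $G_x$-equivariant in $u$, because the $w_i$ are fixed. Consequently, on $(x+B_{3\epsilon_x})^2$, the form $F^*\lambda_0$ is invariant under the whole group $G_x\times G_x$.

Let $O_x=\pi^{-1}(p(x+B_{\epsilon_x}))$ and $O_x^\circ=O_x\cap X^\circ$. By (b), $p(x+B_{\epsilon_x})\cong B_{\epsilon_x}/G_x$. Hence $F^*\lambda_0$ descends to a form $\Lambda_x$ on $O_x^\circ\times O_x^\circ$. Note that $O_x$ and $\Lambda_x$ depend only on the orbit of $x$.

\begin{lemma}\label{lem:smooth}
The form $\Lambda_x$ extends smoothly to $O_x\times O_x$, and $d\Lambda_x$ restricts to $\sigma$ on each slice $\{\zeta\}\times O_x$.
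\end{lemma}

\begin{proof}
By Lemma \ref{lem:extension}, $\lambda_0$ induces a holomorphic 1-form $\lambda_x$ on $O_x$. It satisfies $d\lambda_x=\sigma$ on $O_x^\circ$, and hence everywhere. The linear functions $h_i(u)=\sigma_0(w_i,u)$ are $G_x$-invariant, so they define holomorphic functions on $O_x$. Substituting \eqref{eq:F} into $\lambda_0$, we find
\begin{equation}\label{eq:Lambda}
\Lambda_x=\lambda_x+\frac12\sum_i(\rho_i\,dh_i-h_i\,d\rho_i)
+\frac12\sum_{i,j}\sigma_0(w_i,w_j)\,\rho_i\,d\rho_j .
\end{equation}
Here $\rho_i$ stands for $\rho_i\circ\pi$ on the first factor, while $\lambda_x$ and $h_i$ are taken on the second factor. Every term is smooth on $O_x\times O_x$. On a slice the $\rho_i$ are constant, so \eqref{eq:Lambda} differs from $\lambda_x$ by a closed form.
\end{proof}

\begin{lemma}\label{lem:glue}
The forms $\Lambda_x$ and $\Lambda_{x'}$ agree wherever both are defined.
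\end{lemma}

\begin{proof}
We may assume that $\epsilon_{x'}\leq\epsilon_x$. By density, it suffices to compare the forms at a point of $X^\circ\times X^\circ$. Choose lifts of this point,
\[
(a,b)\in(x+B_{\epsilon_x})^2,\qquad (a',b')\in(x'+B_{\epsilon_{x'}})^2.
\]
After applying one element of $G$ to $x'$, $a'$ and $b'$, we may assume that $a'=a$. The distance from $b'$ to $x$ is then less than $2\epsilon_{x'}+\epsilon_x\leq3\epsilon_x$. Write $b'=gb$ with $g\in G$. By (b), $g\in G_x$. The two lifts thus lie in $(x+B_{3\epsilon_x})^2$ and differ by $(1,g)\in G_x\times G_x$, which preserves $F^*\lambda_0$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemmas \ref{lem:smooth} and \ref{lem:glue}, the $\Lambda_x$ define a smooth form $\Lambda$ on $P=\bigcup_xO_x\times O_x$. Put $\Omega=d\Lambda$. On the dense open set $P\cap(X^\circ\times X^\circ)$, the form $\Lambda$ is locally a pull-back of $\lambda_0$. Since $\lambda_0\wedge\sigma_0^n=0$, we get $\Lambda\wedge\Omega^n=0$ on all of $P$. The restriction of $\Omega$ to each slice is $\sigma$, so $\Omega^n\wedge\bar\Omega^n$ is nowhere zero. Lemma \ref{lem:criterion} now gives the foliation.

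The slices are transversals to it. The projection from their tangent spaces to $\nu$ identifies $\sigma$ with $\Omega$, and it is complex linear because these forms determine the complex structures.
\end{proof}

\section{Independence of the characteristic classes}\label{sec:indep}

\subsection{Exact foliations}

For a partition $I=(i_1,\dots,i_r)$, put $K_I=K_{i_1}\times\dots\times K_{i_r}$. We use the formula of Oberdieck, Song and Voisin \cite{OSV},
\begin{equation}\label{eq:OSV}
\int_{K_i}\ch_{2i}(TK_i)=(-1)^i\,\frac{(2i+2)!}{(i!)^4}\qquad(i\geq1),
\end{equation}
through the following consequence, which is also theirs.

\begin{lemma}\label{lem:OSV}
The matrix $\big(\int_{K_I}c_{2J}\big)$, indexed by the partitions $I,J$ of an integer $j$, is invertible.
\end{lemma}

\begin{proof}
By Newton's identities, we may replace the monomials $c_{2J}$ by the products $\prod_b\ch_{2j_b}$. The Chern character of $K_I$ is the sum of those of its factors. Hence the integral of such a product over $K_I$ vanishes unless $J$ refines $I$. For $J=I$, it is a positive multiple of a product of the numbers \eqref{eq:OSV}. The matrix is therefore triangular, with nonzero diagonal.
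\end{proof}

Next, we join finitely many of our foliations into one.

\begin{lemma}\label{lem:join}
Let $X_1,\dots,X_r$ be resolved torus quotients of dimension $2n$. There are a connected manifold $Q$, an exact foliation of codimension $2n$ on $Q$, and maps $g_k:X_k\to Q$ such that $g_k^*\nu\cong TX_k$ as complex vector bundles.
\end{lemma}

\begin{proof}
Let $(P_k,\Lambda_k)$ be given by Proposition \ref{prop:main}. We may take $P_k$ connected. Near a general point, $\Lambda_k$ is the pull-back of $\lambda_0$ by a submersion to $\C^{2n}\setminus\{0\}$. The linear symplectic group preserves $\lambda_0$ and acts transitively on nonzero vectors. Hence there are a ball $B\subset\C^{2n}$, independent of $k$, and open embeddings $\iota_k:\R^{4n}\times B\to P_k$ with $\iota_k^*\Lambda_k=\lambda_0$.

Let $Q$ be obtained from the manifolds $P_k\times(3k-1,3k+1)$ and the tube $\R^{4n}\times B\times\R$ by identifying $(z,t)$ with $(\iota_k(z),t)$ whenever $|t-3k|<1$. The function $t$ is continuous on $Q$, and two points with the same value of $t$ lie in a common piece, so $Q$ is Hausdorff. It is clearly connected. The forms $\Lambda_k$ and $\lambda_0$ glue to a form satisfying the hypotheses of Lemma \ref{lem:criterion}. We take for $g_k$ the diagonal map at the level $t=3k$.
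\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Lemma \ref{lem:join} to the manifolds $K_I$, where $I$ runs over the partitions of $n$. Let $\varphi$ be a nonzero homogeneous polynomial of weight $j\leq n$ in the even Chern classes. Then $\varphi\,c_2^{\,n-j}$ is a nonzero polynomial of weight $n$. By Lemma \ref{lem:OSV}, its integral over some $K_I$ is nonzero. Thus $\varphi(TK_I)\neq0$. This class is a pull-back of $\varphi(\nu)$, so $\varphi(\nu)\neq0$.
\end{proof}

If $(Q,\Lambda)$ is an exact foliation, then $dz+\Lambda$ is a basic holomorphic contact form for the product foliation of codimension $2n+1$ on $Q\times\C$. Its contact subbundle is isomorphic to the normal bundle on $Q$. We obtain:

\begin{corollary}\label{cor:strict}
There is a foliation of codimension $2n+1$ with a basic holomorphic contact form for which the monomials in $c_2(\xi),\dots,c_{2n}(\xi)$ of degree at most $4n$ are linearly independent.
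\end{corollary}

\begin{remark}\label{rem:lefschetz}
The foliation in Proposition \ref{prop:main} cannot be replaced by one pulled back from $X$, for instance on a torus bundle which kills $[\sigma]$. Suppose that $X$ is compact hyperk\"ahler of complex dimension $2n$, and that $g:P\to X$ satisfies $g^*[\sigma]=0$. The real part of $\sigma$ is a K\"ahler form for another complex structure on $X$. By the hard Lefschetz theorem, every class of degree greater than $2n$ is a multiple of $[\operatorname{Re}\sigma]$, and so it is killed by $g^*$.
\end{remark}

\subsection{Symplectic and contact foliations}

The vanishing assertions in Theorem \ref{thm:others} were recalled in Section \ref{subsec:bott}. We prove their converses.

\begin{proof}[Proof of Theorem \ref{thm:others}, part (i)]
A polynomial which vanishes on all foliations can be separated by cohomological degree. By rescaling $\Omega$, it can also be separated by powers of $s$. It therefore suffices to detect $s^a\varphi$, where $\varphi\neq0$ is homogeneous of weight $j$ in the Chern classes and $a+j\leq n$.

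By Lemma \ref{lem:OSV}, there is a partition $I$ of $j$ with $\int_{K_I}\varphi\neq0$; for $j=0$, $K_I$ is a point. Let $(T',\sigma')$ be a holomorphic symplectic torus of dimension $2a$, and consider the foliation by points of $K_I\times T'\times\C^{2(n-a-j)}$. Since $\varphi(TK_I)$ has top degree on $K_I$, we have
\[
[\Omega]^a\varphi(\nu)=\varphi(TK_I)\times[\sigma']^a\neq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:others}, part (ii)]
Choose integers $0<a_i<e$ for $i=0,\dots,n$, and put $b_i=e-a_i$. On $U=\C^{2n+2}\setminus\{0\}$, consider
\[
\omega=\sum_idx_i\wedge dy_i,\qquad
Z=\sum_i\Big(a_ix_i\frac{\partial}{\partial x_i}+b_iy_i\frac{\partial}{\partial y_i}\Big),\qquad
\alpha=i_Z\omega.
\]
We have $i_Z\alpha=0$, $\mathcal L_Z\alpha=e\alpha$ and
\[
\alpha\wedge(d\alpha)^n=\frac{e^n}{n+1}\,i_Z\omega^{n+1}.
\]
Hence $\Ker\alpha$ makes the foliation by complex orbits of $Z$ transversely contact. The circle acting with weights $a_i,b_i$ moves points along the leaves. The pull-back of this foliation to $U\times S^{4n+3}$ therefore descends to
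\[
P=(U\times S^{4n+3})/S^1,
\]
where the circle acts on the sphere by the Hopf action.

The manifold $P$ fibers over $\C P^{2n+1}$ with $(4n+2)$-connected fiber $U$. Let $\mathcal H$ be the line bundle associated with the character of weight one, and put $u=c_1(\mathcal H)$. Then $u^{2n+1}\neq0$ on $P$. The field $Z$ is invariant and $\alpha$ has weight $e$, so
\[
\nu\oplus\C\cong\bigoplus_i(\mathcal H^{a_i}\oplus\mathcal H^{b_i}),\qquad L\cong\mathcal H^e.
\]
It follows that
\[
\ell=e\,u,\qquad
t_k=\frac{2}{(2k)!}\Big(\sum_{i=0}^n(a_i-e/2)^{2k}-(e/2)^{2k}\Big)u^{2k}.
\]
The coefficients in these $n+1$ expressions are algebraically independent polynomials in $(e,a_0,\dots,a_n)$, by the independence of power sums. The admissible parameters are the lattice points of an open cone, so they are Zariski dense. Thus a nonzero homogeneous polynomial of degree $2j\leq4n+2$ in $\ell,t_1,\dots,t_n$ gives a nonzero multiple of $u^j$ for some choice of the parameters.
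\end{proof}

\section{Exact structures on open manifolds}\label{sec:open}

We pass from foliations to manifolds by the method of Haefliger and Landweber \cite{Hae,Land}, which rests on Phillips' transversality theorem \cite{Phi}. This theorem states that, if $M$ is open and $\nu$ is the normal bundle of a foliation on $P$, then every fiberwise surjective bundle map $TM\to\nu$ is homotopic, through such maps, to the one induced by the differential of a map $M\to P$ transverse to the foliation.

\begin{lemma}\label{lem:phillips}
Let $P$ carry an exact foliation of codimension $2n$, and let $M$ be an open $4n$-manifold. Suppose that $\Phi:TM\to\nu$ is a real bundle map which is an isomorphism on fibers. Then the almost holomorphic symplectic structure $\Phi^*\Omega$ is homotopic to an exact holomorphic symplectic structure.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be a homotopy given by Phillips' theorem, ending at the map induced by $g:M\to P$. The ranks are equal, so each $\Phi_t$ is an isomorphism on fibers, and $\Phi_t^*\Omega$ is a homotopy of almost holomorphic symplectic structures. The compositions of $g$ with the local submersions form a complex atlas on $M$. For this atlas, $g^*\Lambda$ is holomorphic and $d(g^*\Lambda)=\Phi_1^*\Omega$ is symplectic.
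\end{proof}

The same proof applies to a foliation with a basic holomorphic contact form.

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $X$ be a resolved torus quotient. Proposition \ref{prop:main} gives a bundle map $\Phi:TX\to\nu$ with $\Phi^*\Omega=\sigma$, and we apply Lemma \ref{lem:phillips} on the complement of a point. A deformation of a compact hyperk\"ahler manifold preserves its diffeomorphism type and changes its holomorphic symplectic structure by a homotopy. Part (i) therefore follows from Example \ref{ex:kummer}.

For the other parts, let $X_1,\dots,X_r$ be manifolds of the form $K_I$, with $I$ a partition of $n$ and with repetitions allowed. Choose signs $\varepsilon_k$, and let $N$ be the connected sum of the oriented manifolds $\varepsilon_kX_k$. It is simply connected. It is also one end of the cobordism $W$ obtained by joining the cylinders $X_k\times[0,1]$ with $r-1$ one-handles.

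The maps $g_k$ of Lemma \ref{lem:join} extend to a map $g:W\to Q$, because $Q$ is connected. The real bundles $TW$ and $g^*\nu\oplus\R$ are isomorphic over each cylinder. After changing the sign on the summand $\R$ where necessary, these isomorphisms extend over the handles. Restricting to $N$, we get
\begin{equation}\label{eq:stable}
TN\oplus\R\cong g^*\nu\oplus\R,\qquad
\langle c_{2J}(g^*\nu),[N]\rangle=\sum_k\varepsilon_k\int_{X_k}c_{2J}.
\end{equation}

For (ii), take each $K_I$ once, and let $M$ be the complement of a point in $N$. It is simply connected and has the homotopy type of a complex of dimension less than $4n$. Stably isomorphic real bundles of rank $4n$ over such a complex are isomorphic, so $TM\cong g^*\nu$. By Lemma \ref{lem:phillips}, $M$ has an exact holomorphic symplectic structure with the Chern classes of $g^*\nu$. For $0<d<4n$, we have $H^d(M)=\bigoplus_IH^d(K_I)$. The required independence now follows as in the proof of Theorem \ref{thm:exact}.

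For (iii), Lemma \ref{lem:OSV} allows us to choose the manifolds and the signs so that the numbers in \eqref{eq:stable} are a common positive integer multiple of the $m_J$. By \eqref{eq:stable},
\[
T(N\times\R^4)\cong g^*\nu\oplus\C^2,\qquad T(N\times\R^2)\cong g^*\nu\oplus\C.
\]
These are pull-backs of the normal bundles of the product foliations on $Q\times\C^2$ and $Q\times\C$. The first of these is exact, with primitive $\Lambda+x\,dy$. The second has the basic holomorphic contact form $dz+\Lambda$. Lemma \ref{lem:phillips} and its contact version complete the proof.
\end{proof}

\begin{remark}\label{rem:open}
Our results exclude every obstruction which takes the form of a universal polynomial relation, with complex coefficients, among the even Chern classes of an exact holomorphic symplectic manifold in degree below its real dimension. The full symplectic analogue of \cite{QT} would follow from a stronger statement: that every complex symplectic bundle of rank $2n$ over a complex of dimension less than $4n$ is pulled back from the normal bundle of a transversely symplectic foliation. We have not proved this. In our examples, the high Chern classes come together with nonzero low ones, and the construction gives no way of prescribing them separately. Nor do we treat real transversely symplectic foliations, since the proof uses complex symplectic resolutions.
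\end{remark}

\end{document}
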